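\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lH}{l^1H}
\newcommand{\lX}{l^1X}
\newcommand{\lE}{l^1E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quasilinear Schr\"odinger equations]
{Quasilinear Schr\"odinger equations with large data: a short proof of local well-posedness}
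\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marzuola, Metcalfe and Tataru proved that quasilinear Schr\"odinger systems with quadratic interactions are locally well-posed for large nontrapping data in the translation invariant spaces $\lH^s$. We give a short proof of their theorem, with the same range of $s$, the same solution space, and a lifespan bound of the same exponential form. It rests on one energy identity with a time independent multiplier. The $l^1$ summability is recovered by commuting with $x$, and the nonlinear problem is then solved by Kato's iteration. No small data theory, dual local energy spaces or multilinear space-time estimates are used.
\end{abstract}

\maketitle

\section{History and Discussion of the Main Result}

This article concerns the Cauchy problem, with data $u(0)=u_0$, for the systems
\begin{equation}\label{eq-a}
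iu_t+g^{jk}(u,\nabla u)\p_j\p_ku=F(u,\nabla u),\qquad u:\R\times\R^d\to\CC^m,
\end{equation}
and
\begin{equation}\label{eq-b}
iu_t+\p_jg^{jk}(u)\p_ku=F(u,\nabla u),\qquad u:\R\times\R^d\to\CC^m .
\end{equation}
The functions $g$ and $F$ are smooth in the real sense, so they may also depend on the conjugates of their arguments. The matrix $g$ is real and symmetric, and
\[
g(0)=I_d,\qquad c_0|\xi|^2\le g^{jk}\xi_j\xi_k\le c_0^{-1}|\xi|^2,\qquad F(0)=0,\qquad DF(0)=0 .
\]

The linearized equations contain first order terms. By Mizohata's condition \cite{Miz}, one expects these to be harmless only when their coefficients are integrable along the Hamilton flow. For quadratic interactions and large data, this calls for some decay of $u_0$ and for the absence of trapping.

\begin{defn}
The datum $u_0$ is \emph{nontrapping} if, for the metric $g(u_0)$, every bicharacteristic of $a(x,\xi)=g^{jk}\xi_j\xi_k$ with $\xi\neq0$ tends to spatial infinity in both time directions.
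\end{defn}

Kenig, Ponce and Vega \cite{KPV}, building on work of Doi \cite{Doi} and Chihara \cite{Ch}, solved the large data problem in weighted spaces of high regularity. Following the semilinear work \cite{BT}, Marzuola, Metcalfe and Tataru replaced the weights by a translation invariant summability condition and lowered the regularity, first for small data \cite{MMT1} and then for large data \cite{MMT3}. Their data space $\lH^s$ and their local energy space $\lX^s$ are recalled in Section~\ref{s:spaces}. We give a new proof of their main result, \cite[Theorem 1.2]{MMT3}, in the following form.

\begin{thm}\label{t:main}
Let $s>\frac d2+3$ in the case of \eqref{eq-a}, and $s>\frac d2+2$ in the case of \eqref{eq-b}. Let $u_0\in\lH^s$ be nontrapping.
\begin{enumerate}[label=(\roman*),itemsep=.5ex]
\item (Existence and uniqueness) There is a maximal nontrapping solution $u\in C([0,T_{max});\lH^s)$, and $u\in\lX^s[0,T]$ for all $T<T_{max}$. Any solution in $C([0,T'];\lH^s)$ with the same datum agrees with $u$ where both are defined.
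\item (Regular solutions) If $u_0\in\lH^\sigma$ with $\sigma>s$, then $u\in C([0,T];\lH^\sigma)\cap\lX^\sigma[0,T]$ for all $T<T_{max}$.
\item (Continuous dependence) The nontrapping data form an open subset of $\lH^s$, on which $T_{max}$ is lower semicontinuous. For $T<T_{max}(u_0)$, the data to solution map is continuous from a neighborhood of $u_0$ in $\lH^s$ into $C([0,T];\lH^s)\cap\lX^s[0,T]$.
\item (Lifespan) We have $T_{max}\ge e^{-CL}$. Here $L$ is the escape time defined in Section~\ref{s:RL}, and $C$ depends on the datum only through $\|u_0\|_{\lH^s}$.
\end{enumerate}
\end{thm}

The proof in \cite{MMT3} obtains local energy decay by separate arguments for the incoming region, a compact set and the exterior region, and it uses the small data theory of \cite{MMT1}. The closest later work is that of Pineau and Taylor \cite{PT}, who use only classical symbols and also treat indefinite metrics. They prove an $L^\infty L^2$ bound with a spatially truncated renormalization inspired by \cite{JO}, prove a separate local energy bound, and then couple the two. Both papers measure source terms in the dual spaces $l^1Y^s$, and both rely on multilinear and Moser estimates in $\lX^s$ and on frequency envelopes. Shao and Zhou \cite{SZ} have an approach by energy and momentum identities, which for large data requires weights and more derivatives.

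The present argument is shorter for three reasons.
\begin{itemize}
\item A bounded escape function in the class $S^0$ exists on the whole phase space, even though the coefficients have no prescribed rate of decay. One energy identity then gives both the $L^\infty L^2$ bound and the local energy bound.
\item The $l^1$ bounds follow from the $H^\sigma$ bounds by commuting with $x$. Source terms are only measured in $L^1_t\lH^\sigma$.
\item The equation can be written exactly as $u_t=\cA_uu$ with $\cA_u$ linear. All nonlinear estimates then hold at fixed time and follow from one lemma.
\end{itemize}
Section~\ref{s:outline} says which ingredients are borrowed. The only substantial results used without proof are the standard symbolic calculus and the sharp G{\aa}rding inequality.

\begin{rem}
The paper \cite{MMT3} also states a companion result for cubic interactions at lower regularity, which we do not treat. Nor do we recover the indefinite case of \cite{PT}, because we divide by the principal symbol in \eqref{psi}.
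\end{rem}

Section~\ref{s:spaces} fixes notation, and Section~\ref{s:outline} describes the strategy. The nonlinear estimates are in Section~\ref{s:nonlin}, the escape function is built in Section~\ref{s:nontrap}, and the linear theory is in Section~\ref{s:linear}. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\section{Function Spaces and Notations}\label{s:spaces}

\subsection{The spaces}
Let $\varphi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_{\le k}=\varphi(2^{-k}D)$ for $k\in\mathbb Z$, $S_0=S_{\le0}$, and $S_k=S_{\le k}-S_{\le k-1}$ for $k\ge1$. The operator $\tilde S_k=\sum_{|j-k|\le1}S_j$ satisfies $\tilde S_kS_k=S_k$. We write $\Lambda=\la D\ra$.

For $k\ge0$, let $\cQ_k$ be the grid of cubes $Q$ of side $2^k$, with centers $x_Q$. Let $\chi_Q\ge0$ be a smooth partition of unity with $\chi_Q$ supported in $2Q$. For a norm $U$, put $\|v\|_{l^1_kU}=\sum_{Q\in\cQ_k}\|\chi_Qv\|_U$. On a compact time interval $I$, set
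\[
\|v\|_X=\sup_{l\ge0}\sup_{Q\in\cQ_l}2^{-l/2}\|v\|_{L^2(I\times Q)},\qquad
\|v\|_{X_k}=2^{k/2}\|v\|_X+\|v\|_{L^\infty L^2}.
\]
For $\sigma\ge0$ we use the norms
\begin{gather*}
\|v\|_{\lH^\sigma}^2=\sum_k2^{2k\sigma}\|S_kv\|_{l^1_kL^2}^2,\qquad
\|v\|_{\lX^\sigma}^2=\sum_k2^{2k\sigma}\|S_kv\|_{l^1_kX_k}^2,\\
\|v\|_{\lE^\sigma}^2=\sum_k2^{2k\sigma}\|S_kv\|_{l^1_kL^\infty L^2}^2 .
\end{gather*}
The first two are those of \cite{MMT3}. Elements of $\lX^\sigma$ and $\lE^\sigma$ are required to lie in $C(I;L^2)$. By dominated convergence,
\[
\lX^\sigma\subset\lE^\sigma\subset C(I;\lH^\sigma)\subset C(I;H^\sigma).
\]

Translations change the $X$ and $l^1_kL^2$ norms by at most a dimensional factor. Hence convolution with an $L^1$ function is bounded on these spaces, uniformly in $k$. By Cauchy--Schwarz,
\begin{equation}\label{cubes}
\|v\|_{l^1_jL^2}\lesssim\|v\|_{l^1_kL^2}\lesssim2^{(j-k)d/2}\|v\|_{l^1_jL^2},\qquad k\le j .
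\end{equation}
By Fubini's theorem and Minkowski's inequality,
\begin{equation}\label{mink}
\sum_k2^{2k\sigma}\|S_kf\|^2_{l^1_kL^1L^2}\le\|f\|_{L^1\lH^\sigma}^2 .
\end{equation}
In particular $\|v-v(t_0)\|_{\lE^{s-2}}\le\|v_t\|_{L^1\lH^{s-2}}$ for $t_0\in I$. H\"older's inequality in $k$ then gives, for $s-2<s_0<s$,
\begin{equation}\label{interp}
\|v-v(t_0)\|_{\lE^{s_0}}\lesssim\|v\|_{\lE^s}^{1-\theta}\|v_t\|_{L^1\lH^{s-2}}^\theta,\qquad\theta=\frac{s-s_0}2 .
\end{equation}

\subsection{Symbolic calculus}
Symbols are matrix valued, $S^\mu=S^\mu_{1,0}$, and $\Op$ is the left quantization. The class $\Gamma^\mu_r$ consists of the symbols with
$\|\p_\xi^\alpha p(\cdot,\xi)\|_{W^{r,\infty}}\lesssim_\alpha\la\xi\ra^{\mu-|\alpha|}$ for all $\alpha$. The associated paradifferential operator is
\[
T_p=\Op\Big(\sum_{k\ge0}(S_{\le k-4}\,p)(x,\xi)\,S_k(\xi)\Big),
\]
where $S_{\le k-4}$ acts in $x$. An operator has \emph{order $\mu$} if it maps $H^{\sigma+\mu}$ to $H^\sigma$ for every $\sigma$. Besides the usual calculus of $S^\mu$, we use the following facts.
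\begin{enumerate}[label=(C\arabic*),itemsep=.5ex]
\item If $p\in\Gamma^\mu_0$, then $T_p$ has order $\mu$. If $p\in S^\mu$, then $T_p-\Op(p)$ has order $-\infty$.
\item Let $r\in\{1,2\}$, $p\in\Gamma^\mu_r$ and $p'\in\Gamma^{\mu'}_r$. Then
\[
T_pT_{p'}-\sum_{|\alpha|<r}T_{\p_\xi^\alpha p\,D_x^\alpha p'}\qquad\text{and}\qquad
T_p^*-\sum_{|\alpha|<r}T_{\p_\xi^\alpha D_x^\alpha p^*}
\]
have orders $\mu+\mu'-r$ and $\mu-r$, respectively.
\item If $p\in S^\mu$ is Hermitian and $p\ge0$ for $|\xi|\ge1$, then
$\Re\la\Op(p)v,v\ra\ge-C\|v\|_{H^{(\mu-1)/2}}^2$.
\end{enumerate}
For (C1) and (C2), see \cite{Bony} or \cite[Chapters 5 and 6]{Met}. Statement (C3) is the sharp G{\aa}rding inequality for systems, see \cite{LN} and \cite[Section 18.1]{Hor}. Each constant is bounded by a polynomial in finitely many seminorms of the symbols. We also need that, for $0<\delta<1$,
\begin{equation}\label{para-err}
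\|(\beta-T_\beta)v\|_{H^{1/2}}\lesssim\|\beta\|_{C^{1+\delta}}\|v\|_{H^{-1/2}} .
\end{equation}
Indeed, $(\beta-T_\beta)v=\sum_{j\ge-3}(S_{\le j}\beta-S_{\le j-1}\beta)\,S_{\le j+3}v$. The $j$-th term has frequencies $O(2^j)$ and $L^2$ norm $\lesssim2^{-j(1+\delta)}2^{j/2}\|\beta\|_{C^{1+\delta}}\|v\|_{H^{-1/2}}$.

\section{Outline of the Proof}\label{s:outline}

{\bf 1. A common form for the two equations.}
Let $\kappa=1$ for \eqref{eq-a} and $\kappa=0$ for \eqref{eq-b}. In \eqref{eq-b} we expand the divergence and move the resulting quadratic term into $F$. Both equations then read
\begin{equation}\label{eq}
u_t=\cN(u):=ig^{jk}(\p^{\le\kappa}u)\p_j\p_ku-iF(u,\nabla u).
\end{equation}
We fix $s_0$ with
\[
\max\Big\{\frac d2+2+\kappa,\ s-2\Big\}<s_0<s .
\]
Then $\lH^{s_0}\subset C^{\kappa+2+\delta}$ for some $\delta\in(0,1)$, and $\lH^{s-2}\subset W^{\kappa,\infty}$.

The linearization of $\cN$ is
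\[
\cN'(u)=\sum_{|\alpha|\le2}A_\alpha(u)\p^\alpha ,
\]
with second order part $ig^{jk}\p_j\p_k$. Each $A_\alpha(u)$ is an $\R$-linear map of $\CC^m$ and a smooth function of $\p^{\le\kappa+2-|\alpha|}u$. Also $\cN'(0)=i\Delta$.

Let $\beta(u)=(\beta_\nu(u))_\nu$ be the finite list of the real entries of $g-I_d$, of $\nabla_xg$, and of the $A_\alpha(u)$ with $|\alpha|=1$. It is a smooth function of $\p^{\le\kappa+1}u$ which vanishes at $0$. So, on bounded subsets of $\lH^{s_0}$,
\begin{equation}\label{beta}
\|\beta(u)\|_{C^{1+\delta}}\lesssim1,\qquad
|\beta(u)-\beta(u')|\lesssim|\p^{\le\kappa+1}(u-u')|\quad\text{pointwise}.
\end{equation}

\medskip
{\bf 2. The equation as a linear equation.}
Meyer's telescoping argument \cite{Mey} gives $\cN(u)=\cA_uu$, where
\begin{equation}\label{A-def}
\cA_u=\sum_{j\ge0}\sum_{|\alpha|\le2}A_{j,\alpha}(u)\,\p^\alpha S_j,\qquad
A_{j,\alpha}(u)=\int_0^1A_\alpha(S_{\le j}u-\tau S_ju)\,d\tau .
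\end{equation}
Up to an operator which is bounded on $\lH^\sigma$, this is the paradifferential operator
\[
\cP_u=\sum_{|\alpha|\le2}T_{A_\alpha(u)}\p^\alpha .
\]

\medskip
{\bf 3. A global escape function.}
The coefficients $\beta(u)$ are dominated by a sum $w(x)$ of bumps with various centers and scales. The corresponding sum of Morawetz multipliers increases at rate $w$ along rays outside a ball. Multipliers fitted to a summable sequence appear in \cite{Tat,MMT1}. A cutoff applied to this one function is monotone along \emph{all} rays, and plays the part of the incoming multiplier of \cite{MMT3}. Averaging the cutoff along the flow, as is customary for escape functions (see e.g.\ \cite{FS}), gives positivity inside the ball. As in \cite{MMT3}, the construction is done for a regularized metric.

\medskip
{\bf 4. The energy estimate.}
Following Doi \cite{Doi}, we exponentiate the escape function. Following Chihara \cite{Ch}, we add a correction of order $-1$ to remove the terms in $\nabla\bar v$. The multiplier is smooth and does not depend on time. The rough, time dependent part of the coefficients is pointwise much smaller than $w$. It is absorbed by the same application of G{\aa}rding's inequality, which here does the work of the high frequency Calder\'on--Vaillancourt bound in \cite{JO,PT}.

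\medskip
{\bf 5. Summation over cubes.}
Commuting with $x$ costs one derivative, as in the weighted theory of \cite{KPV}. So a datum at frequency $2^j$ in a cube of side $2^j$ stays concentrated near that frequency and that cube. In the language of \cite{FJ}, atoms evolve into molecules, and the $\lX^\sigma$ bound follows by summation.

\medskip
{\bf 6. Iteration.}
The operator $\cA_u$ has order two and is a Lipschitz function of $u\in\lH^{s-2}$. Kato's scheme \cite{Kato} for the pair $\lH^s\subset\lH^{s-2}$ then gives existence, uniqueness and continuous dependence.

\section{Nonlinear estimates in $\lH^\sigma$}\label{s:nonlin}

The next lemma is the $\lH^\sigma$ version of Meyer's multiplier lemma.

\begin{lemma}\label{l:meyer}
Let $\sigma>\frac d2$ and $\mu\ge0$. Suppose that, for $j\ge0$, $|\alpha|\le2$ and all $\gamma$,
\begin{equation}\label{mult}
\|\p^\gamma r_{j,\alpha}\|_{L^\infty}\lesssim_\gamma\lambda\,2^{j(|\gamma|+\mu-|\alpha|)} .
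\end{equation}
Then $\big\|\sum_{j,\alpha}r_{j,\alpha}\p^\alpha S_jv\big\|_{\lH^\sigma}\lesssim\lambda\|v\|_{\lH^{\sigma+\mu}}$.
\end{lemma}

\begin{proof}
Put $f_j=\sum_\alpha r_{j,\alpha}\p^\alpha S_jv$ and $c_j=\lambda2^{j\mu}\|S_jv\|_{l^1_jL^2}$. Then
$\|\p^\gamma f_j\|_{l^1_jL^2}\lesssim2^{j|\gamma|}c_j$ for all $\gamma$. By \eqref{cubes}, for every $N$,
\[
\|S_kf_j\|_{l^1_kL^2}\lesssim
\begin{cases}2^{(j-k)d/2}c_j,&k\le j,\\ 2^{-N(k-j)}c_j,&k>j.\end{cases}
\]
Take $N>\sigma$ and sum by Young's inequality.
\end{proof}

\begin{prop}\label{p:A}
Let $u,u'\in\lH^{s_0}$ and $\sigma>\frac d2$. Then $\cN(u)=\cA_uu$, and
\begin{align}
\|(\cA_u-\cP_u)v\|_{\lH^\sigma}&\lesssim\|v\|_{\lH^\sigma},\label{A-P}\\
\|(\cA_u-\cA_{u'})v\|_{\lH^\sigma}&\lesssim\|u-u'\|_{W^{\kappa,\infty}}\|v\|_{\lH^{\sigma+2}},\label{A-lip}\\
\|\cA_uv\|_{\lH^\sigma}&\lesssim\|v\|_{\lH^{\sigma+2}} .\label{A-bd}
\end{align}
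The constants depend on $u$ and $u'$ only through their $\lH^{s_0}$ norms.
\end{prop}

\begin{proof}
Since $\cN(0)=0$ and $S_{\le j}u\to u$ in $C^2$, we have
\[
\cN(u)=\sum_{j\ge0}\big(\cN(S_{\le j}u)-\cN(S_{\le j}u-S_ju)\big)=\cA_uu .
\]

The arguments of $A_\alpha(u)$ are bounded in $W^{|\alpha|,\infty}$. Hence both $A_{j,\alpha}(u)$ and $S_{\le j-4}A_\alpha(u)$ are within $O(2^{-j|\alpha|})$ of $A_\alpha(u)$ in $L^\infty$. By Bernstein's inequality and the chain rule, their derivatives of order $|\gamma|\ge|\alpha|$ are $O(2^{j(|\gamma|-|\alpha|)})$. So their difference satisfies \eqref{mult} with $\mu=0$ for $\gamma=0$ and for $|\gamma|\ge|\alpha|$, and then for all $\gamma$ by interpolation. This proves \eqref{A-P}.

By the mean value theorem, $A_{j,\alpha}(u)-A_{j,\alpha}(u')$ is an average of products of two factors. The first has derivatives $\p^\gamma$ of size $O(2^{j|\gamma|})$. The second is a derivative of order at most $\kappa+2-|\alpha|$ of $(S_{\le j}-\tau S_j)(u-u')$. Thus \eqref{mult} holds with $\mu=2$ and $\lambda=\|u-u'\|_{W^{\kappa,\infty}}$, which proves \eqref{A-lip}. Taking $u'=0$ gives \eqref{A-bd}, because $\cA_0=i\Delta$.
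\end{proof}

\section{Nontrapping metrics}\label{s:nontrap}

From now on $u_0\in\lH^s$ is nontrapping, $g_0=g(u_0)$ and $M=\|u_0\|_{\lH^s}$. Implicit constants, and constants called $C$, may depend on the equation, on the Sobolev exponents and on $M$, but not otherwise on $u_0$.

\subsection{Weights}
For $y\in\R^d$ and $\ell\ge1$, let
\[
\rho_{y,\ell}(x)=(\ell^2+|x-y|^2)^{1/2},\qquad
w_{y,\ell}(x)=\ell^2\rho_{y,\ell}^{-3}=\ell^{-1}\Big\la\frac{x-y}\ell\Big\ra^{-3}.
\]
Then $|\nabla\rho_{y,\ell}|\le1$ and $\nabla^2\rho_{y,\ell}\ge w_{y,\ell}I_d$. A \emph{weight} is a sum
\[
w=\sum_nc_nw_{y_n,\ell_n},\qquad c_n\ge0,\qquad\sum_nc_n\le1 .
\]
Note that $w\le1$. The function $\rho_w=\sum c_n(\rho_{y_n,\ell_n}-\rho_{y_n,\ell_n}(0))$ satisfies
\begin{equation}\label{convex}
|\nabla\rho_w|\le1,\qquad\nabla^2\rho_w\ge wI_d .
\end{equation}
All derivatives of $w$ and of $\nabla\rho_w$ are bounded, uniformly over all weights. The next lemma is the only place where we exploit the $l^1$ summability of the coefficients.

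\begin{lemma}\label{l:major}
For each $v\in\lE^{s_0}$ there is a weight $w$ such that
$|\p^{\le\kappa+1}v(t,x)|\lesssim\|v\|_{\lE^{s_0}}w(x)$ on $I\times\R^d$.
\end{lemma}

\begin{proof}
Write $v=\sum_k\sum_{Q\in\cQ_k}\tilde S_k(\chi_QS_kv)$. By Cauchy--Schwarz and the decay of the kernel of $\tilde S_k$,
\[
|\p^{\le\kappa+1}\tilde S_k(\chi_QS_kv)|\lesssim2^{k(\kappa+2+\frac d2)}\|\chi_QS_kv\|_{L^\infty L^2}\,w_{x_Q,2^k}.
\]
The coefficients on the right have sum $\lesssim\|v\|_{\lE^{s_0}}$, since $s_0>\kappa+2+\frac d2$.
\end{proof}

\subsection{The parameters $R$ and $L$}\label{s:RL}
For a metric $g$ with symbol $a$, let $V_g$ be the vector field on $\R^d\times\mathbb S^{d-1}$ given by
\[
\dot x=g(x)\omega,\qquad
\dot\omega=-\tfrac12\big(\nabla_xa(x,\omega)-(\omega\cdot\nabla_xa(x,\omega))\,\omega\big).
\]
We call its integral curves \emph{rays}. Up to parametrization they are the projections of the bicharacteristics, and
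\begin{equation}\label{poisson}
\{a,q\}:=\nabla_\xi a\cdot\nabla_xq-\nabla_xa\cdot\nabla_\xi q=2|\xi|\,V_gq
\end{equation}
whenever $q$ is homogeneous of degree zero in $\xi$.

Let $\epsilon_0$ be the small dimensional constant of Lemma~\ref{l:escape} below. Choose $R\ge1$ and a weight $w_0$ such that
\begin{equation}\label{R-def}
|g_0-I_d|+|\nabla g_0|\le\epsilon_0w_0\qquad\text{for }|x|\ge R .
\end{equation}
This is possible. By \eqref{beta} and Lemma~\ref{l:major}, the left side is at most $\sum c_nw_{y_n,\ell_n}$ with $\sum c_n<\infty$. Split off a tail with $\sum c_n\le\epsilon_0/2$. The finitely many remaining terms are $O(|x|^{-3})$, so for large $R$ their sum is at most $\frac12\epsilon_0w_{0,R}$ on $|x|\ge R$.

Next choose $L\ge R$ so that every ray of $g_0$ starting in $|x|\le R$ reaches $|x|=4R$ in time at most $L$. Such an $L$ exists by nontrapping and compactness, since $V_{g_0}$ is Lipschitz.

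\begin{rem}
If $(R',L')$ are the parameters of \cite[Section 5]{MMT3}, then Lemma~\ref{l:major}, with $\kappa=0$, shows that we may take $R=R'/2$ and $L\lesssim L'$. So Theorem~\ref{t:main}(iv) is a lifespan bound of the form given there.
\end{rem}

\subsection{The escape function}

\begin{lemma}\label{l:escape}
There is $\epsilon_0=\epsilon_0(d)>0$ with the following property. Let $w$ be a weight, and let $g$ be a smooth metric with bounded derivatives and $\|g\|_{C^2}\lesssim1$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $|g-I_d|+|\nabla g|\le6\epsilon_0w$ for $|x|\ge R$;
\item every ray of $g$ starting in $|x|\le R$ reaches $|x|=3.9R$ in time at most $L$.
\end{enumerate}
Then there is a smooth real function $q$ on $\R^d\times\mathbb S^{d-1}$ with
\begin{equation}\label{q}
V_gq\ge w,\qquad|q|\lesssim L,\qquad|\nabla q|\le e^{CL},
\end{equation}
and $|\nabla^nq|\le\big(e^L(1+\|g\|_{C^{n+1}})\big)^{C_n}$ for all $n$.
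\end{lemma}

\begin{proof}
Let $Z(x)=h(|x|)x/|x|$, where $h$ is smooth and nondecreasing, $h(r)=r$ for $r\le4$, and $h(r)=5$ for $r\ge6$. The matrix $\nabla Z$ is nonnegative, and it equals $I_d$ for $|x|\le4$. Set
\[
p(x,\omega)=\omega\cdot\Big(Z(x/R)+\tfrac1{10}\nabla\rho_w(x)\Big).
\]
By \eqref{convex},
\[
V_gp\ge R^{-1}\mathbf 1_{|x|\le4R}+\tfrac1{10}w-C_d\big(|g-I_d|+|\nabla g|\big).
\]
If $\epsilon_0$ is small enough, then
\begin{align}
&V_gp\ge R^{-1}\mathbf 1_{|x|\le4R}+\tfrac1{20}w,\qquad|\dot x|\le1.1&&\text{for }|x|\ge R,\label{p-out}\\
&V_gp\ge-C,\qquad|p|\le1.1&&\text{for }|x|\le R.\label{p-in}
\end{align}

Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1.2]$ and to $1$ on $[1.5,\infty)$. Put $\Theta=\zeta(p)$. By \eqref{p-in}, $\Theta$ vanishes for $|x|\le R$. By \eqref{p-out}, therefore, $V_g\Theta\ge0$ everywhere.

Consider a ray starting in $|x|\le R$, up to the first time it reaches $|x|=3.9R$. After its last visit to $|x|=R$, it spends a time at least $2.9R/1.1$ in the annulus between these spheres. So it arrives with
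\[
p\ge-1.1+\frac{2.9}{1.1}>1.5 .
\]
From then on $\Theta=1$ along the ray. If $\Phi_t$ is the flow of $V_g$, it follows from (b) that
\[
V_g\int_0^L\Theta\circ\Phi_t\,dt=\Theta\circ\Phi_L-\Theta\ge\mathbf 1_{|x|\le R}.
\]
Thus, for a large enough $C$, the function
\[
q=20p+C\int_0^L\Theta\circ\Phi_t\,dt
\]
satisfies $V_gq\ge w$ and $|q|\lesssim L$. The derivative bounds follow by differentiating the flow equations and applying Gr\"onwall's inequality, since the Lipschitz constant of $V_g$ is $O(1)$.
\end{proof}

We apply the lemma to a regularization of $g_0$. Let
\[
\epsilon=e^{-C_1L},
\]
where $C_1$ is large. \emph{Constants called $C$, and implicit constants, do not depend on $C_1$. Constants called $C'$ may depend on it.} Choose $n$ with $2^n\le e^{C'L}$ so that
\[
u_1=S_{\le n}u_0\qquad\text{satisfies}\qquad\|u_1-u_0\|_{\lH^{s_0}}\le\epsilon .
\]
This is possible because $s_0<s$. Put $g_1=g(u_1)$.

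\begin{prop}\label{p:model}
Let $C_1$ be sufficiently large, let $\|u-u_0\|_{\lE^{s_0}}\le\epsilon$, and let $y\in\R^d$, $\ell\ge1$. Then there are a weight $w\ge\frac15w_{y,\ell}$ and a function $q$ such that \eqref{q} holds for $g_1$, and
\begin{equation}\label{small}
|\beta(u_1)|\lesssim w,\qquad|\beta(u)-\beta(u_1)|\lesssim\epsilon w .
\end{equation}
Each derivative of $u_1$ and of $q$ is bounded by $e^{C'L}$. Moreover, $u(t)$ is nontrapping for every $t\in I$.
\end{prop}

\begin{proof}
Let $w$ be the average of five weights: $w_{y,\ell}$, $w_0$, and those given by Lemma~\ref{l:major} for $u_0$, $u_1-u_0$ and $u-u_0$. Then \eqref{small} follows from \eqref{beta}. Likewise $|\beta(u_1)-\beta(u_0)|\lesssim\epsilon w$, so \eqref{R-def} gives hypothesis (a) of Lemma~\ref{l:escape} for $g_1$.

The fields $V_{g_1}$ and $V_{g_0}$ differ by $O(\epsilon)$. Up to time $L$, their flows therefore differ by at most $\epsilon e^{CL}\le0.1$. This gives (b), and the lemma provides $q$.

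Finally, $V_{g(u(t))}q\ge(1-\epsilon e^{CL})w\ge w/2$. Since $q$ is bounded and $w$ is continuous and positive, each ray of $g(u(t))$ spends a finite total time in any ball. Its speed is bounded, so it tends to infinity in both directions.
\end{proof}

\section{The Linear Flow}\label{s:linear}

Let $I=[t_0,t_0+T]$. Throughout this section we assume that
\begin{equation}\label{hyp}
T\le\cK^{-1},\qquad\|u-u_0\|_{\lE^{s_0}}\le\cK^{-1},\qquad\cK=e^{C_2L}.
\end{equation}
Each statement is asserted for all sufficiently large $C_2$, depending on $M$ and on the Sobolev exponent in the statement. We may thus use finitely many exponents at once. We do not assume that $u(t_0)=u_0$.

\begin{thm}\label{t:lin}
Let $\sigma>\frac d2$, $v_0\in\lH^\sigma$ and $f\in L^1\lH^\sigma$. Then the problem
\[
v_t=\cA_uv+f,\qquad v(t_0)=v_0,
\]
has a unique solution in $C(I;\lH^\sigma)$, and
\begin{equation}\label{lin}
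\|v\|_{\lX^\sigma}\le\cK\big(\|v_0\|_{\lH^\sigma}+\|f\|_{L^1\lH^\sigma}\big).
\end{equation}
\end{thm}

We first study $\cP_u$. We identify $\CC^m$ with $\R^{2m}$ and complexify, so that all operators become $\CC$-linear. Real data will give real solutions, by uniqueness. The original multiplication by $i$ becomes a matrix $iJ$, where $J=J^*$ and $J^2=1$. This amounts to passing to the pair $(v,\bar v)$, on which $J=\operatorname{diag}(1,-1)$.

\subsection{The energy estimate}
We write $\equiv$ for equality modulo operators whose norm on $L^2$ is at most $e^{C'L}$, uniformly in $t$. For $g=g(u)$, put
\[
P=-\p_jT_{g^{jk}}\p_k=T_a-iT_{\p_jg^{jk}\xi_k}.
\]
Here $a\in\Gamma^2_2$, the second symbol is in $\Gamma^1_1$, and both are scalar. By (C2), $P^*\equiv P$. Define
\[
\|v\|_{LE^\sigma}=\|v\|_{L^\infty H^\sigma}+\|\Lambda^{\sigma+\frac12}v\|_X .
\]

\begin{lemma}\label{l:energy}
Let $J$ be any Hermitian matrix with $J^2=1$, and let $e_\nu(\xi)\in S^1$ be fixed matrix symbols, on which the constants may depend. Suppose that
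\begin{equation}\label{class}
\cL\equiv-iJP+T_b,\qquad b=\sum_\nu\beta_\nu(u)e_\nu(\xi).
\end{equation}
If $v\in C(I;H^2)$ and $f=v_t-\cL v\in L^1L^2$, then
\[
\|v\|_{LE^0}\le\cK\big(\|v(t_0)\|_{L^2}+\|f\|_{L^1L^2}\big).
\]
\end{lemma}

\begin{proof}
Fix $y$ and $\ell$, and take $w$ and $q$ from Proposition~\ref{p:model}. No constant below depends on $y$ or $\ell$. Let $a_1$ and $b_1$ be the symbols $a$ and $b$ with $u$ replaced by $u_1$.

\smallskip
\emph{The multiplier.} Regard $q$ as the symbol $(1-\varphi(2\xi))q(x,\xi/|\xi|)\in S^0$. Split $b_1=b_++b_-$, where $b_\pm=\frac12(b_1\pm Jb_1J)$. Then $b_+$ commutes with $J$ and $b_-$ anticommutes with it. For a constant $K$ to be chosen, set
\begin{equation}\label{psi}
\psi_0=e^{-KqJ}\in S^0,\qquad
\psi_1=(1-\varphi(2\xi))\frac{i}{2a_1}J\,(\psi_0b_-+b_-^*\psi_0)\in S^{-1}.
\end{equation}
Both symbols are Hermitian. The first commutes with $J$ and the second anticommutes with it. We will have $K\lesssim1$, so \eqref{q} gives
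\begin{equation}\label{psi-bd}
\psi_0\ge\lambda:=e^{-CL},\qquad
|\psi_0|+|\nabla_x\psi_0|+\la\xi\ra|\nabla_\xi\psi_0|+\la\xi\ra|\psi_1|\le e^{CL}.
\end{equation}
The higher seminorms are bounded by $e^{C'L}$. Let $\Psi_j=\frac12(\Op(\psi_j)+\Op(\psi_j)^*)$. By (C3) there is $K'\le e^{C'L}$ such that
\begin{equation}\label{coercive}
\Psi=\Psi_0+\Psi_1+K'\Lambda^{-1}\qquad\text{satisfies}\qquad
\lambda\|v\|_{L^2}^2\le\la\Psi v,v\ra\le e^{C'L}\|v\|_{L^2}^2 .
\end{equation}

\smallskip
\emph{The identity.} Since $\Psi$ does not depend on time,
\[
\frac d{dt}\la\Psi v,v\ra=\la(\Psi\cL+\cL^*\Psi)v,v\ra+2\Re\la\Psi v,f\ra .
\]
By (C1) and (C2), the term $K'\Lambda^{-1}$ contributes a bounded operator, and
\[
\Psi\cL+\cL^*\Psi\equiv iJ[P,\Psi_0]+iJ(P\Psi_1+\Psi_1P)+\Psi_0T_b+T_b^*\Psi_0\equiv T_c,
\]
where
\[
c=J\{a,\psi_0\}+2iaJ\psi_1+\psi_0b+b^*\psi_0 .
\]
Let $c_1\in S^1$ be the same expression with $a_1,b_1$ in place of $a,b$.

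\smallskip
\emph{The smooth part.} For $|\xi|\ge1$, the term with $\psi_1$ cancels the terms with $b_-$. Since $b_+$ commutes with $\psi_0$,
\[
c_1=\psi_0^{1/2}\big(-K\{a_1,q\}+b_++b_+^*\big)\psi_0^{1/2}.
\]
By \eqref{poisson} and \eqref{q}, $\{a_1,q\}\ge2w|\xi|$. By \eqref{small}, $|b_+|\lesssim w\la\xi\ra$. So we can fix $K\lesssim1$ such that
\begin{equation}\label{c1}
c_1\le-2\lambda w\la\xi\ra\qquad\text{for }|\xi|\ge1 .
\end{equation}

\smallskip
\emph{The rough part.} The symbol $c$ is an affine function of $\beta(u)$. Hence
\[
c-c_1=\sum_\nu\beta'_\nu\,p_\nu,\qquad\beta'=\beta(u)-\beta(u_1),
\]
with smooth symbols $p_\nu\in S^1$. By \eqref{psi-bd}, $|p_\nu|\le e^{CL}\la\xi\ra$, with $C$ independent of $C_1$. Let $Z_\nu=\Op(\la\xi\ra^{-1/2}p_\nu)$. By (C1), (C2), \eqref{beta} and \eqref{para-err},
\[
T_{\beta'_\nu p_\nu}\equiv\Lambda^{1/2}T_{\beta'_\nu}Z_\nu\equiv\Lambda^{1/2}\beta'_\nu Z_\nu .
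\]
The pointwise bound $|\beta'_\nu|\lesssim\epsilon w$ gives
\[
|\la\beta'_\nu Z_\nu v,\Lambda^{1/2}v\ra|\le
C\epsilon\,\la(Z_\nu^*wZ_\nu+\Lambda^{1/2}w\Lambda^{1/2})v,v\ra .
\]
The operator on the right has a smooth symbol.

\smallskip
\emph{Conclusion.} We have shown that
\[
\frac d{dt}\la\Psi v,v\ra+\lambda\int w|\Lambda^{1/2}v|^2dx\le
\Re\la\Op(\tilde c)v,v\ra+e^{C'L}\big(\|v\|_{L^2}^2+\|v\|_{L^2}\|f\|_{L^2}\big),
\]
where
\[
\tilde c=c_1+\lambda w\la\xi\ra+C\epsilon w\sum_\nu\big(\la\xi\ra^{-1}p_\nu^*p_\nu+\la\xi\ra\big)\in S^1 .
\]
The last term is at most $\epsilon e^{CL}w\la\xi\ra$. We now fix $C_1$ so large that $\epsilon e^{CL}\le\lambda$. Then $\tilde c\le0$ for $|\xi|\ge1$ by \eqref{c1}, and (C3) gives $\Re\la\Op(\tilde c)v,v\ra\le e^{C'L}\|v\|_{L^2}^2$.

Integrate in time and use \eqref{coercive}. For $C_2$ large, the bound $T\le\cK^{-1}$ lets us absorb the term $Te^{C'L}\|v\|_{L^\infty L^2}^2$. We obtain
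\[
\|v\|_{L^\infty L^2}^2+\int_I\int w|\Lambda^{1/2}v|^2dx\,dt\le
e^{C'L}\big(\|v(t_0)\|_{L^2}+\|f\|_{L^1L^2}\big)^2 .
\]
On the cube with center $y$ and side $\ell$ we have $w\gtrsim\ell^{-1}$. Taking the supremum over $y$ and $\ell$ finishes the proof.
\end{proof}

\subsection{Well-posedness in $H^\sigma$}

\begin{prop}\label{p:Hs}
Let $\sigma\in\R$, $v_0\in H^\sigma$ and $f\in L^1H^\sigma$. Then the problem
\begin{equation}\label{para}
v_t=\cP_uv+f,\qquad v(t_0)=v_0,
\end{equation}
has a unique solution in $C(I;H^\sigma)$, and
$\|v\|_{LE^\sigma}\le\cK(\|v_0\|_{H^\sigma}+\|f\|_{L^1H^\sigma})$.
\end{prop}

\begin{proof}
The operator $\cP_u$ has the form \eqref{class}. So does $\Lambda^\sigma\cP_u\Lambda^{-\sigma}$: by (C2), conjugation only adds $-\sigma\la\xi\ra^{-2}(\xi\cdot\nabla_xa)J$ to $b$, and this symbol is linear in $\nabla g$. The adjoint of an operator of the form \eqref{class} has the same form, with $(J,b)$ replaced by $(-J,b^*)$. Also, \eqref{hyp} is invariant under time reversal.

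Lemma~\ref{l:energy} therefore gives the stated bound for solutions in $C(I;H^{\sigma+2})$. Used with $\sigma-2$, this proves uniqueness. The lemma also gives
\[
\|\phi\|_{L^\infty H^{-\sigma}}\le\cK\|(\p_t+\cP_u^*)\phi\|_{L^1H^{-\sigma}}
\]
for test functions $\phi$ vanishing at $t_0+T$. By the Hahn--Banach theorem (compare \cite[Section 23.1]{Hor}), \eqref{para} has a solution in $L^\infty H^\sigma$, and the equation places it in $C(I;H^{\sigma-2})$. For smooth data we use this with $\sigma+4$ and get a solution to which the bound applies. The general case follows by density.
\end{proof}

\subsection{The $l^1$ summability}

\begin{prop}\label{p:l1}
For $\sigma\ge0$, the solution of \eqref{para} satisfies \eqref{lin}.
\end{prop}

\begin{proof}
Fix an integer $N>\sigma+d+1$. We use Proposition~\ref{p:Hs} for the integers of size at most $N+d+1$, and write $\lesssim_L$ for a bound with constant $e^{CL}$.

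For $j\ge0$ and $Q\in\cQ_j$, let $v^{j,Q}$ solve \eqref{para} with datum and source
\[
v_0^{j,Q}=\tilde S_j(\chi_QS_jv_0),\qquad f^{j,Q}=\tilde S_j(\chi_QS_jf).
\]
Then $v=\sum v^{j,Q}$ in $C(I;L^2)$. Put $c_{j,Q}=\|\chi_QS_jv_0\|_{L^2}+\|\chi_QS_jf\|_{L^1L^2}$ and $z=x-x_Q$. For all $\alpha$ and all integers $n$,
\[
\|z^\alpha v_0^{j,Q}\|_{H^n}+\|z^\alpha f^{j,Q}\|_{L^1H^n}\lesssim2^{j(|\alpha|+n)}c_{j,Q}.
\]
We claim that this bound propagates:
\begin{equation}\label{molecule}
\|z^\alpha v^{j,Q}\|_{LE^n}\lesssim_L2^{j(|\alpha|+n)}c_{j,Q},\qquad
|\alpha|\le d+1,\quad-N\le n\le N+d+1-|\alpha| .
\end{equation}
Let $\cP_u^{(\gamma)}$ be obtained by applying $(i\p_\xi)^\gamma$ to the Fourier multipliers $\p^\alpha S_k$ which occur in $\cP_u$. Each dyadic term of $\cP_u^{(\gamma)}$ preserves the size of the frequency, so this operator has order $2-|\gamma|$. By the Leibniz rule,
\[
(\p_t-\cP_u)z^\alpha v^{j,Q}=z^\alpha f^{j,Q}+
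\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma\cP_u^{(\gamma)}z^{\alpha-\gamma}v^{j,Q}.
\]
The operators in the sum have order at most one. So \eqref{molecule} follows from Proposition~\ref{p:Hs} by induction on $|\alpha|$.

To see that the norms involved are finite, run the same induction with each $z_l$ replaced by the bounded function $(e^{ihz_l}-1)/ih$. This replaces $\p_\xi$ by a difference quotient and inserts factors $e^{ih\gamma\cdot z}$. The operator bounds are uniform for $0<h\le1$, and we let $h\to0$.

Let $S_k^{(\gamma)}$ have symbol $(i\p_\xi)^\gamma S_k(\xi)$. Since convolutions are bounded on $X$,
\[
\|S_k^{(\gamma)}\phi\|_{X_k}\lesssim2^{-k(n+|\gamma|)}\|\phi\|_{LE^n}.
\]
Commuting $z^\alpha$ with $S_k$ and using \eqref{molecule}, we get
\[
\|(2^{-k}z)^\alpha S_kv^{j,Q}\|_{X_k}\lesssim_L2^{(j-k)(|\alpha|+n)}c_{j,Q}.
\]
Take $n=N$ if $k\ge j$, and $n=-N$ otherwise. The weight $\la2^{-k}z\ra^{-d-1}$ is summable over the cubes of $\cQ_k$, so
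\[
\|S_kv^{j,Q}\|_{l^1_kX_k}\lesssim\|\la2^{-k}z\ra^{d+1}S_kv^{j,Q}\|_{X_k}
\lesssim_L2^{-(N-d-1)|j-k|}c_{j,Q}.
\]
Now sum in $Q$, and then in $j$ by Young's inequality and \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lin}]
Write the equation as $v_t=\cP_uv+(\cA_u-\cP_u)v+f$. By \eqref{A-P},
\[
\|(\cA_u-\cP_u)v\|_{L^1\lH^\sigma}\lesssim T\|v\|_{L^\infty\lH^\sigma}.
\]
After increasing $C_2$, Proposition~\ref{p:l1} and the contraction principle in $C(I;\lH^\sigma)$ give existence, uniqueness and \eqref{lin}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Choose $\cK=e^{CL}$ so that, under \eqref{hyp}, Theorem~\ref{t:lin} holds for $\sigma=s-2$, $s$ and $s+2$, and Proposition~\ref{p:model} applies. Note that $s-2>\frac d2$. For $u$ as in \eqref{hyp}, let $U_uv_0$ denote the solution of $v_t=\cA_uv$ on $I=[0,T]$ with $v(0)=v_0$.

The difference $U_uv_0-U_{u'}v_0$ solves the linear equation for $\cA_u$, with zero datum and source $(\cA_u-\cA_{u'})U_{u'}v_0$. So \eqref{A-lip} and \eqref{lin} give
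\begin{equation}\label{U-lip}
\|(U_u-U_{u'})v_0\|_{\lX^\sigma}\lesssim T\cK^2\|u-u'\|_{\lE^{s-2}}\|v_0\|_{\lH^{\sigma+2}},
\qquad\sigma\in\{s-2,s\}.
\end{equation}

\subsection{The iteration scheme}
Let $\mathcal U$ be the open ball in $\lH^s$ with center $u_0$ and radius $(2\cK)^{-1}$. Let $A=\cK(M+1)$, and
\[
\mathcal B=\big\{u\in\lE^s:\ \|u\|_{\lE^s}\le A,\ \|u-u_0\|_{\lE^{s_0}}\le\cK^{-1}\big\}.
\]
This set contains the constant function $u_0$. By Fatou's lemma it is complete for the $\lE^{s-2}$ distance. Its elements are bounded by $M+1$ in $L^\infty\lH^{s_0}$, so the constants in Proposition~\ref{p:A} depend only on $M$.

Fix $v_0\in\mathcal U$. For $u\in\mathcal B$, the function $v=U_uv_0$ satisfies $\|v\|_{\lX^s}\le A$. By \eqref{A-bd}, $\|v_t\|_{L^1\lH^{s-2}}\lesssim TA$. Hence \eqref{interp} gives
\[
\|v-v_0\|_{\lE^{s_0}}\lesssim T^\theta A .
\]
Take $T=e^{-CL}$ with $C$ large. Then $u\mapsto U_uv_0$ maps $\mathcal B$ into itself, and by \eqref{U-lip} it contracts distances by a factor $\frac12$.

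The fixed point lies in $\lX^s$ and solves $u_t=\cA_uu=\cN(u)$. By Proposition~\ref{p:model} it is nontrapping at every time, including $t=0$. This proves local existence for all data in $\mathcal U$, the openness of the set of nontrapping data, and part (iv).

\subsection{Uniqueness}
Let $u$ be the solution just constructed. Let $u'\in C([0,T'];\lH^s)$, with $T'\le T$, be any solution with the same datum. Then
\[
(u-u')_t=\cA_u(u-u')+(\cA_u-\cA_{u'})u'.
\]
By \eqref{lin} on $[0,t]$ and \eqref{A-lip},
\[
\|(u-u')(t)\|_{\lH^{s-2}}\lesssim_{u',\cK}\int_0^t\|(u-u')(\tau)\|_{\lH^{s-2}}\,d\tau .
\]
Gr\"onwall's inequality gives $u=u'$.

\subsection{Continuous dependence on the initial data}
Let $u,u'\in\mathcal B$ be the solutions with data $v_0,v_0'\in\mathcal U$. The contraction property and \eqref{lin} give
\[
\|u-u'\|_{\lE^{s-2}}\le2\cK\|v_0-v_0'\|_{\lH^{s-2}}.
\]
For $\phi=S_{\le n}v_0$, write
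\[
u-u'=U_u(v_0-\phi)+(U_u-U_{u'})\phi+U_{u'}(\phi-v_0').
\]
By \eqref{lin} and \eqref{U-lip},
\[
\|u-u'\|_{\lX^s}\lesssim_{\cK}\|v_0-S_{\le n}v_0\|_{\lH^s}+2^{2n}\|v_0-v_0'\|_{\lH^s}.
\]
Let $v_0'\to v_0$, and then $n\to\infty$. This shows that the data to solution map is continuous from $\mathcal U$ into $\lX^s[0,T]$, and hence into $C([0,T];\lH^s)$.

\subsection{The maximal solution and higher regularity}
Local existence and uniqueness hold at every nontrapping datum. They yield a maximal nontrapping solution $u\in C([0,T_{max});\lH^s)$, which is unique in the sense of (i).

Let $T<T_{max}$. The compact set $u([0,T])$ is covered by finitely many balls like $\mathcal U$, each with its own existence time. Split $[0,T]$ into finitely many intervals shorter than all of these times. On each interval, $u$ is given by one of the continuous local solution maps, so $u\in\lX^s[0,T]$. Composing these maps, we find that all data near $u_0$ have nontrapping solutions on $[0,T]$, which depend continuously on the data in $\lX^s[0,T]$. This completes (i) and (iii).

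Finally, let $u_0\in\lH^\sigma$ with $\sigma>s$, and let $t_*\in[0,T]$. By \eqref{interp} and \eqref{A-bd}, $\|u-u(t_*)\|_{\lE^{s_0}(I)}\to0$ as the interval $I$ shrinks to $t_*$. So Theorem~\ref{t:lin}, with the nontrapping datum $u(t_*)$ in the role of $u_0$, applies near $t_*$ for both exponents $s$ and $\sigma$. By compactness, $[0,T]$ splits into finitely many intervals on which this holds.

On each such interval $I$, the function $u$ is the unique solution in $C(I;\lH^s)$ of the \emph{linear} equation $v_t=\cA_uv$ with its initial value. If that value is in $\lH^\sigma$, it follows that $u\in\lX^\sigma(I)\subset C(I;\lH^\sigma)$. Part (ii) follows by induction over the intervals. \qed

\end{document}
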